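\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\bf Melvin--Morton conjecture and the skein relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We deduce the Melvin--Morton conjecture from the HOMFLY skein relation.
One skein invariant of the parallels of a knot gives the Alexander
polynomial in rank $0$, the constant $1$ in rank $1$, and the colored
Jones polynomial in rank $2$. An induction on crossings shows that the
logarithm of its leading term is an affine function of the rank, so the
leading terms in ranks $0$ and $2$ are inverse to each other. No weight
systems, state sums or determinants are needed.
\end{abstract}

\section{Introduction}

Each irreducible representation of the quantum group $U_q(sl_2)$ defines
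an invariant of knots \cite{RT}. For the representation of dimension $d$
and a knot $K$ with zero framing this is the \emph{colored Jones
polynomial} $J_d(K,t)$, where $t=q^2$ and the unknot has value $1$. Put
\[
V^d(K,t)=\frac{[d]}{d}\,J_d(K,t),\qquad [d]=\frac{q^d-q^{-d}}{q-q^{-1}} .
\]
Let $\Delta(K,t)$ be the Alexander polynomial, normalized by
$\Delta(K,t)=\Delta(K,t^{-1})$ and $\Delta(K,1)=1$. Melvin and Morton
\cite{MM} predicted that $\Delta$ can be read off from the expansion
\begin{equation}\label{eq:expansion}
V^d(K,e^z)=\sum_{i,n\ge0}a_{in}(K)\,d^iz^n
\end{equation}
in the following way.

\begin{thm}\label{thm:mm}
For every knot $K$,

(i) $a_{in}(K)=0$ whenever $i>n$;

(ii) the series $V_0(K,z)=\sum_{n\ge0}a_{nn}(K)z^n$ satisfies
\[
V_0(K,z)\cdot\frac{z}{e^{z/2}-e^{-z/2}}\,\Delta(K,e^z)=1 .
\]
\end{thm}

After a path integral argument by Rozansky \cite{Ro1}, the theorem was
proved by Bar-Natan and Garoufalidis \cite{BNG}. They used the Kontsevich
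integral, and its comparison with quantum group invariants, to reduce it
to an identity between weight systems. Other proofs of that identity are
due to Kricker \cite{Kr}, Vaintrob \cite{V1,V2} and Chmutov \cite{Ch}.
Proofs without weight systems were found by Kurpita and Murasugi
\cite{KuM}, by Rozansky \cite{Ro2}, who degenerated the $R$-matrix to the
Burau representation, and by Lin and Wang \cite{LW}, who counted cycles on
a cabled diagram. For later forms of the last two arguments see
\cite{GL,HL,Ito,GW,Na}.

The arguments of \cite{Ro2} and \cite{LW} are the most direct ones known
to us. Both compute $V_0$. They write $J_d$ as a sum of products of
$R$-matrix entries, find the terms that survive as $d$ grows, and sum the
resulting infinite series to an inverse determinant by MacMahon's master
theorem or a zeta function identity.

Here we avoid computing $V_0$. The HOMFLY skein relation assigns to the
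$N$-strand parallel of $K$ a polynomial $P_N(A,q)$, the reduced HOMFLY
polynomial in the $N$-th symmetric color. At $A=q^r$ it takes the
following values.
\[
\begin{array}{c|ccc}
r & 0 & 1 & 2\\ \hline
P_N(q^r,q) & \Delta(K,t^N) & 1 & J_{N+1}(K,t)
\end{array}
\]
We show that the logarithm of the leading term of $P_N(q^r,q)$ is
proportional to $r-1$. The Alexander polynomial is therefore inverted
because $0$ and $2$ are symmetric about $1$. The proportionality comes
from a divisibility statement, Theorem~\ref{thm:div}, which is proved by
changing crossings until a diagram is descending. The same argument gives
(i) and the existence of the expansion \eqref{eq:expansion}. Besides the
basic properties of $J_d$ and of the Conway polynomial, we quote two
classical facts: the skein description of the Hecke algebra, and Seifert's
formula for the Alexander polynomial of a satellite.

The separate ingredients have precedents. The analogue of
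Theorem~\ref{thm:div} for closed links was predicted by Labastida,
Mari\~no and Vafa \cite{LMV}, extending formulas of Lickorish and Millett;
see \cite{LP,ZZ}. Liu, Peng and Zhu \cite[\S3.1]{LPZ} prove it by a skein
induction on cumulants, and our induction is a version of theirs for
tangles. The entry $r=2$ of the table is standard, and its proof below is
also the first step in \cite{LW}. The entry $r=0$ was observed in
\cite{IMMM} and is proved with quantum groups in \cite{MPS}; its large
color limit is discussed in \cite[\S4.8]{MMS}. A degree bound, vanishing
in rank one and Seifert's formula are used together in \cite{CDV} to study
the $gl(N)$ weight system. What we believe to be new is the deduction of
Theorem~\ref{thm:mm} by comparing the three ranks.

Section~2 recalls the skein theory of tangles, and Section~3 proves the
divisibility theorem. In Section~4 we derive Theorem~\ref{thm:mm} from it
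and from the two outer entries of the table, which are verified in
Sections~5 and~6.

\section{Tangles and the Hecke algebra}

Let $R=\mathbb Q[A^{\pm1},q^{\pm1}]$, $h=q-q^{-1}$ and
$\delta=(A-A^{-1})/h$. An \emph{$N$-tangle} is an oriented tangle diagram
in a rectangle with $N\ge0$ inputs on the bottom side and $N$ outputs
directly above them on the top side. It may have closed components. Its
\emph{writhe} $w(T)$ is the sum of the signs of its crossings.

Let $H_N$ be the $R[h^{-1}]$-module spanned by $N$-tangles modulo regular
isotopy and the relations
\begin{equation}\label{eq:skein}
T_+-T_-=h\,T_0,\qquad
(T\text{ with a curl of sign }\pm)=A^{\pm1}T,\qquad
T\sqcup\bigcirc=\delta\,T .
\end{equation}
Here $T_+$, $T_-$, $T_0$ differ in one place, where they have a positive
crossing, a negative crossing and the oriented smoothing. Stacking makes
$H_N$ an algebra. By \cite{MT,Tu} it is the Hecke algebra: the natural map
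from the group algebra of the braid group $B_N$ is onto, and its kernel is
generated by the elements $\sigma_i-\sigma_i^{-1}-h$. (For $N=0,1$ this
means $H_N=R[h^{-1}]$.) Hence there is an algebra homomorphism
\[
\chi:H_N\to R[h^{-1}],\qquad \chi(\sigma_i)=q .
\]
When $A=q$, the function $q^{w(T)}$ respects \eqref{eq:skein} and agrees
with $\chi$ on braids. Since braids span $H_N$, for every tangle $T$ we
have
\begin{equation}\label{eq:rank1}
\chi(T)\big|_{A=q}=q^{w(T)} .
\end{equation}

\section{Cumulants of labeled tangles}

A \emph{labeling} of a tangle $T$ gives each component one of $m\ge1$
labels, in such a way that every input has the same label as the output
above it. For a set $B$ of labels, let $T_B$ be the tangle formed by the
components with labels in $B$. The \emph{cumulant} of $T$ is
\begin{equation}\label{eq:cumulant}
\kappa(T)=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}
\sum_{(B_1,\dots,B_k)}\chi(T_{B_1})\cdots\chi(T_{B_k}),
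\end{equation}
where the inner sum runs over ordered partitions of the set of labels into
$k$ nonempty blocks. If each $\chi(T_B)$ is replaced by a quantity
$f_{|B|}$ depending only on the size of $B$, the series for the logarithm
shows that \eqref{eq:cumulant} becomes
\begin{equation}\label{eq:log}
\text{the coefficient of }\ \frac{x^m}{m!}\ \text{ in }\
\log\Bigl(1+\sum_{j\ge1}f_j\frac{x^j}{j!}\Bigr).
\end{equation}

\begin{thm}\label{thm:div}
If $T$ has $m$ labels and $c$ closed components, then
$\kappa(T)\in h^{m-c-1}R$.
\end{thm}

The proof rests on two lemmas. When a crossing of a labeled tangle is
smoothed, we label the result by identifying the labels of the two
strands, if they were different.

\begin{lemma}\label{lem:skein}
$\kappa(T_+)-\kappa(T_-)=h\,\kappa(T_0)$.
\end{lemma}

\begin{proof}
If a partition separates the labels of the two strands, the crossing
occurs in none of the tangles $T_{B_j}$, and the partition contributes
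equally to $\kappa(T_+)$ and $\kappa(T_-)$. The other partitions are
exactly the partitions of the labels of $T_0$. For each of them the
crossing occurs in exactly one factor of \eqref{eq:cumulant}, and we apply
\eqref{eq:skein} to that factor.
\end{proof}

Order the components of $T$ so that those with the same label are
consecutive. Start each arc at its input and each closed component at a
chosen point. We call $T$ \emph{descending} if, on running through the
components in this order, we meet every crossing first as an overpass.
Every labeled tangle can be made descending by changing crossings.

\begin{lemma}\label{lem:desc}
Let $T$ be descending. Then $\kappa(T)\in h^{-c}R$ if $m=1$, and
$\kappa(T)=0$ if $m\ge2$.
\end{lemma}

\begin{proof}
The components of $T$ are unknotted and lie at different heights above the
page. So, up to curls, $T$ is isotopic to a braid together with $c$
separate circles. Hence
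\begin{equation}\label{eq:desc}
\chi(T)=A^{s}q^{u}\delta^{c},
\end{equation}
where $s$ is the sum of the signs of the self-crossings of components and
$u$ is the sum of the signs of the other crossings. This settles the case
$m=1$, in which $\kappa=\chi$.

Let $i\ne j$ be labels. One of $T_{\{i\}}$, $T_{\{j\}}$ lies entirely over
the other, so their mutual crossings contribute to $u$ the algebraic
intersection number of their projections, up to sign. This number depends
only on the endpoints. It is zero, because the vertical segments from
inputs to outputs have the same endpoints and are disjoint. Applying
\eqref{eq:desc} to the descending tangles $T_B$, we get
$\chi(T_B)=\prod_{i\in B}\chi(T_{\{i\}})$. Thus every product in
\eqref{eq:cumulant} equals $\chi(T)$. By \eqref{eq:log} with all $f_j=1$,
the cumulant is $\chi(T)$ times the coefficient of $x^m/m!$ in
$\log e^x=x$, and this vanishes for $m\ge2$.
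\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
We use induction on the number of crossings. Smoothing a crossing lowers
$m-c$ by at most one. Indeed, if the two strands have the same label, then
$m$ is unchanged and $c$ grows by at most one. If their labels differ,
then $m$ drops by one, and $c$ does not grow because the strands belong to
different components. By Lemma~\ref{lem:skein} and the induction
hypothesis, changing a crossing does not change $\kappa(T)$ modulo
$h^{m-c-1}R$. So we may assume that $T$ is descending, and
Lemma~\ref{lem:desc} applies. It also starts the induction, since a tangle
without crossings is descending.
\end{proof}

\section{Reduction of the conjecture to two specializations}

Present $K$ as the closure of a $1$-tangle $D$, adding curls so that
$w(D)=0$. Let $D^N$ be the $N$-tangle made of $N$ parallel copies of $D$
in the plane, all oriented like $D$, and put
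\[
P_N(A,q)=\chi(D^N).
\]
In particular $P_0=1$. Since $w(D^N)=N^2w(D)=0$, equation \eqref{eq:rank1}
gives
\begin{equation}\label{eq:one}
P_N(q,q)=1 .
\end{equation}
We need two more values of $P_N$.

\begin{prop}\label{prop:jones}
$P_N(q^2,q)=J_{N+1}(K,q^2)$.
\end{prop}

\begin{prop}\label{prop:alex}
$P_N(1,q)=\Delta(K,q^{2N})$.
\end{prop}

Both are trivial for $N=0$. For $N\ge1$ they are proved in Sections~5
and~6.

Call a sequence of power series $F_N(z)$ \emph{triangular} if, for each
$n$, the coefficient of $z^n$ is a polynomial in $N$ of degree at most
$n$. Its \emph{diagonal} is $\sum_n\alpha_nz^n$, where $\alpha_n$ is the
coefficient of $N^nz^n$. A product of triangular sequences is triangular,
and the diagonals multiply. Shifting $N$ by a constant preserves both
triangularity and the diagonal.

\begin{proof}[Proof of Theorem~\ref{thm:mm}]
Define $\lambda_1,\lambda_2,\dots$ by
\begin{equation}\label{eq:gen}
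\sum_{N\ge0}P_N\frac{x^N}{N!}
=e^x\exp\Bigl(\sum_{m\ge1}\lambda_mx^m\Bigr).
\end{equation}
Give the $m$ strands of $D^m$ different labels. Any $j$ of these strands
form a copy of $D^j$. So \eqref{eq:log} gives $\lambda_1=\kappa(D)-1$ and
$\lambda_m=\kappa(D^m)/m!$ for $m\ge2$. There are no closed components,
and Theorem~\ref{thm:div} shows that $\lambda_m\in h^{m-1}R$. By
\eqref{eq:one}, every $\lambda_m$ vanishes at $A=q$. Therefore
\[
\lambda_m=(A-q)\,h^{m-1}g_m(A,q),\qquad g_m\in R .
\]

Now fix an integer $r$ and substitute $q=e^{z/2}$, $A=q^r$. Then
$h=z+O(z^2)$ and $A-q=(r-1)z/2+O(z^2)$, so
\[
\lambda_m=(r-1)\gamma_mz^m+O(z^{m+1}),
\]
where $\gamma_m=g_m(1,1)/2$ \emph{does not depend on $r$}. Put
$\gamma(x)=\sum_{m\ge1}\gamma_mx^m$ and write
\[
\exp\Bigl(\sum_{m\ge1}\lambda_mx^m\Bigr)=\sum_{k\ge0}c_k(z)x^k,\qquad
e^{(r-1)\gamma(x)}=\sum_{k\ge0}b_kx^k .
\]
Each $c_k$ is a rational linear combination of products
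$\lambda_{m_1}\cdots\lambda_{m_l}$ with $m_1+\dots+m_l=k$, and hence
$c_k(z)=b_kz^k+O(z^{k+1})$. Comparing coefficients of $x^N$ in
\eqref{eq:gen}, we obtain
\[
P_N(q^r,q)=\sum_{k\ge0}N(N-1)\cdots(N-k+1)\,c_k(z).
\]
Only the terms with $k\le n$ contribute to $z^n$, and only the term $k=n$
contributes to $N^nz^n$. Thus
\begin{equation}\label{eq:main}
P_N(q^r,q)\ \text{ is triangular, with diagonal }\ e^{(r-1)\gamma(z)} .
\end{equation}

Take $r=0$. By Proposition~\ref{prop:alex} the sequence is
$\Delta(K,e^{Nz})$, so $e^{-\gamma(z)}=\Delta(K,e^z)$. Take $r=2$. By
Proposition~\ref{prop:jones}, $J_d(K,e^z)$ is triangular in $d=N+1$, with
diagonal $e^{\gamma(z)}=1/\Delta(K,e^z)$. Finally,
\[
\frac{[d]}{d}=\frac{\sinh(dz/2)}{dz/2}\cdot\frac{z/2}{\sinh(z/2)}
\]
is triangular in $d$, with diagonal $(e^{z/2}-e^{-z/2})/z$. Multiplying it
by $J_d$ gives (i) and (ii).
\end{proof}

\begin{rem}
By \eqref{eq:main}, the diagonal of $P_N(q^r,q)$ is $\Delta(K,e^z)^{1-r}$
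for every $r$. For $r\ge2$ this is the case of symmetric powers for $sl_r$
of the general theorem in \cite{BNG}.
\end{rem}

\section{Proof of Proposition~\ref{prop:jones}}

Let $W$ be the two-dimensional irreducible $U_q(sl_2)$-module and $v\in W$
a highest weight vector. Let $F(T)\in\mathrm{End}(W^{\otimes N})$ be the
Reshetikhin--Turaev operator of an $N$-tangle $T$ colored by $W$. We use
the following standard properties of the construction \cite{RT,Tu,KM}.
\begin{itemize}
\item[(a)] The operators $\widetilde F(T)=q^{w(T)/2}F(T)$ satisfy
\eqref{eq:skein} with $A=q^2$, and
$\widetilde F(\sigma_1)(v\otimes v)=q\,v\otimes v$.
\item[(b)] Coloring $D$ by a module gives an endomorphism of that module,
natural with respect to module maps. On $W^{\otimes N}$ it is $F(D^N)$,
and on the irreducible module of dimension $d$ it is the scalar
$J_d(K,q^2)$.
\end{itemize}
By (a), $\widetilde F$ is a representation of $H_N$ at $A=q^2$ in which
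every $\sigma_i$ multiplies $v^{\otimes N}$ by $q$. So every tangle $T$
multiplies $v^{\otimes N}$ by $\chi(T)$. In particular,
$F(D^N)=\widetilde F(D^N)$ multiplies it by $P_N(q^2,q)$. But
$v^{\otimes N}$ generates an irreducible submodule of dimension $N+1$, so
by (b) this eigenvalue is $J_{N+1}(K,q^2)$. \qed

\section{The Alexander--Conway specialization}

In this section $A=1$, so $\delta=0$. For an $N$-tangle $T$ with $N\ge1$,
let $\tau(T)$ be the Conway polynomial of the closure of $T$, in the
variable $h$. It respects \eqref{eq:skein}, and so defines a linear
functional on $H_N$ at $A=1$. If the closure of $T$ is a knot $L$, then
$\tau(T)=\Delta(L,q^2)$. If the closure has several components, then
$\tau(T)$ vanishes at $q=1$.

Seifert's formula (\cite{Se}, \cite[Theorem~6.15]{Li}) says that the
untwisted satellite of $K$ whose pattern is a knot $L$ of winding number
$N$ has Alexander polynomial $\Delta(K,t^N)\Delta(L,t)$. There is no
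ambiguous unit here, since this product is symmetric and equals $1$ at
$t=1$.

\begin{proof}[Proof of Proposition~\ref{prop:alex}]
We claim that
\begin{equation}\label{eq:sat}
\tau(D^N\beta)=\Delta(K,q^{2N})\,\tau(\beta)
\qquad\text{for all }\beta\in H_N .
\end{equation}
It suffices to treat braids $\beta$, and we use induction on the number of
components of the closure. If there is one component, \eqref{eq:sat} is
Seifert's formula, because $w(D)=0$. Otherwise some adjacent positions
$i$, $i+1$ belong to different components. Then the closures of
$\beta\sigma_i^{\pm1}$ have fewer components, and the claim follows from
$h\beta=\beta\sigma_i-\beta\sigma_i^{-1}$.

We apply \eqref{eq:sat} to the usual symmetrizer
$S=\sum_{\pi}q^{\ell(\pi)}\beta_\pi$. The sum runs over the permutations
$\pi$ of $N$ letters, $\beta_\pi$ is the positive permutation braid of
$\pi$, and $\ell(\pi)$ is its number of crossings. For each $i$ these
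braids fall into pairs $\{\beta,\sigma_i\beta\}$, so $S$ has the left
factor $1+q\sigma_i$. Since $\sigma_i(1+q\sigma_i)=q(1+q\sigma_i)$, we get
$\sigma_iS=qS$, and hence $TS=\chi(T)S$ for all $T\in H_N$. Thus
\eqref{eq:sat} gives
\[
P_N(1,q)\,\tau(S)=\Delta(K,q^{2N})\,\tau(S).
\]
At $q=1$ the Laurent polynomial $\tau(S)$ counts the permutations that are
$N$-cycles. So it is nonzero and can be cancelled.
\end{proof}

\begin{thebibliography}{IMMM}\small

\bibitem[BNG]{BNG} D.~Bar-Natan and S.~Garoufalidis, On the
Melvin--Morton--Rozansky conjecture, \emph{Invent. Math.} 125 (1996),
103--133.

\bibitem[Ch]{Ch} S.~Chmutov, A proof of the Melvin--Morton conjecture and
Feynman diagrams, \emph{J. Knot Theory Ramifications} 7 (1998), 23--40.

\bibitem[CDV]{CDV} S.~Chmutov, O.~Dasbach and A.~Vaintrob, Wheels, cables,
and the HOMFLY polynomial, arXiv:2612.20043.

\bibitem[GL]{GL} S.~Garoufalidis and M.~Loebl, A non-commutative formula
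for the colored Jones function, arXiv:math/0411505.

\bibitem[GW]{GW} S.~Garoufalidis and C.~Wheeler, A lift of the colored
Jones polynomial of a knot, arXiv:2603.01619.

\bibitem[HL]{HL} V.~Huynh and T.~T.~Q.~L\^e, On the colored Jones
polynomial and the Kashaev invariant, arXiv:math/0503296.

\bibitem[It]{Ito} T.~Ito, Topological formula of the loop expansion of the
colored Jones polynomials, arXiv:1411.5418.

\bibitem[IMMM]{IMMM} H.~Itoyama, A.~Mironov, A.~Morozov and An.~Morozov,
HOMFLY and superpolynomials for figure eight knot in all symmetric and
antisymmetric representations, arXiv:1203.5978.

\bibitem[KM]{KM} R.~Kirby and P.~Melvin, The 3-manifold invariants of
Witten and Reshetikhin--Turaev for $sl(2,\mathbb C)$, \emph{Invent. Math.}
105 (1991), 473--545.

\bibitem[Kr]{Kr} A.~Kricker, Alexander--Conway limits of many Vassiliev
weight systems, \emph{J. Knot Theory Ramifications} 6 (1997), 687--714.

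\bibitem[KuM]{KuM} B.~Kurpita and K.~Murasugi, A graphical approach to the
Melvin--Morton conjecture~I, \emph{Topology Appl.} 82 (1998), 297--316.

\bibitem[LMV]{LMV} J.~Labastida, M.~Mari\~no and C.~Vafa, Knots, links and
branes at large $N$, arXiv:hep-th/0010102.

\bibitem[Li]{Li} W.~B.~R.~Lickorish, \emph{An Introduction to Knot
Theory}, Springer, 1997.

\bibitem[LW]{LW} X.-S.~Lin and Z.~Wang, Random walk on knot diagrams,
colored Jones polynomial and Ihara--Selberg zeta function,
arXiv:math/9812039.

\bibitem[LP]{LP} K.~Liu and P.~Peng, Proof of the
Labastida--Mari\~no--Ooguri--Vafa conjecture, arXiv:0704.1526.

\bibitem[LPZ]{LPZ} K.~Liu, P.~Peng and S.~Zhu, A proof of the framed LMOV
conjecture for links, arXiv:2610.18618.

\bibitem[MM]{MM} P.~Melvin and H.~Morton, The coloured Jones function,
\emph{Comm. Math. Phys.} 169 (1995), 501--520.

\bibitem[MMS]{MMS} A.~Mironov, A.~Morozov and A.~Sleptsov, Genus expansion
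of HOMFLY polynomials, arXiv:1303.1015.

\bibitem[MPS]{MPS} An.~Morozov, A.~Popolitov and A.~Sleptsov, Direct proof
of one-hook scaling property for Alexander polynomial from
Reshetikhin--Turaev formalism, arXiv:2410.13676.

\bibitem[MT]{MT} H.~Morton and P.~Traczyk, Knots and algebras, in
\emph{Contribuciones matem\'aticas en homenaje al profesor D.~Antonio
Plans Sanz de Bremond}, Univ. Zaragoza, 1990, 201--220.

\bibitem[Na]{Na} A.~Nagasaka, A semiclassical limit of large-colour state
sums for semisimple Lie algebras, arXiv:2610.10269.

\bibitem[RT]{RT} N.~Reshetikhin and V.~Turaev, Ribbon graphs and their
invariants derived from quantum groups, \emph{Comm. Math. Phys.} 127
(1990), 1--26.

\bibitem[Ro1]{Ro1} L.~Rozansky, A contribution of the trivial connection
to the Jones polynomial and Witten's invariant of 3d manifolds~I,
\emph{Comm. Math. Phys.} 175 (1996), 275--296.

\bibitem[Ro2]{Ro2} L.~Rozansky, The universal $R$-matrix, Burau
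representation, and the Melvin--Morton expansion of the colored Jones
polynomial, \emph{Adv. Math.} 134 (1998), 1--31.

\bibitem[Se]{Se} H.~Seifert, On the homology invariants of knots,
\emph{Quart. J. Math. Oxford} (2) 1 (1950), 23--32.

\bibitem[Tu]{Tu} V.~Turaev, Operator invariants of tangles, and
$R$-matrices, \emph{Math. USSR Izv.} 35 (1990), 411--444.

\bibitem[V1]{V1} A.~Vaintrob, Universal weight systems and the
Melvin--Morton expansion of the colored Jones knot invariant,
arXiv:q-alg/9605003.

\bibitem[V2]{V2} A.~Vaintrob, Melvin--Morton conjecture and primitive
Feynman diagrams, arXiv:q-alg/9605028.

\bibitem[ZZ]{ZZ} X.~Zhou and S.~Zhu, A new approach to Lickorish--Millett
type formulae, arXiv:1803.01268.

\end{thebibliography}

\end{document}
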